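# Information geometry of Bose-Einstein condensation in general traps and with mean-field repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruppeiner's conjecture states that the curvature obtained from information geometry diverges at a phase transition. A numerical study of the ideal Bose gas, for two values of the density of states exponent $\eta$, found that the maximum of the curvature decays with the number of particles $N$, and this was read as a counterexample. Here the question is treated analytically and for exact spectra. We prove that the curvature $R$ of an ideal Bose gas is positive for any spectrum with at least three levels. For every $\eta>0$ we obtain the height, position and shape of its peak, uniformly in temperature. The four previously fitted constants follow in closed form, and we show that the fits do not all carry over to actual traps. The intensive curvature $NR$ always diverges, so the ideal gas obeys the conjecture in Ruppeiner's normalization. We then add a mean-field repulsion and prove that the intensive curvature stays bounded through the transition, uniformly in the volume, if and only if $\eta\le1/2$. The repulsive gas in a three-dimensional box is therefore a counterexample in either normalization.

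## I. Introduction

Information geometry (IG) [1] assigns to a family of Gibbs distributions the Fisher-Rao metric, which is the Hessian of the logarithm of the partition function. This is also the metric of Ruppeiner's fluctuation theory [2,3], whose scalar curvature is conjectured to diverge at phase transitions.

Bose-Einstein (BE) condensation is a natural test. It is usually modelled by one ground state and a continuum of excited states with density $\kappa\epsilon^\eta$. Throughout, $s=\eta+1>1$. At inverse temperature $\beta$ and fugacity $\xi$, the mean number of particles is

$$N=K\,\mathrm{Li}_s(\xi)+\frac{\xi}{1-\xi},\qquad K=\kappa\,\Gamma(s)\,\beta^{-s},\tag{1}$$

where $\mathrm{Li}_s(\xi)=\sum_{k\ge1}\xi^k/k^s$. The critical value $\beta_c$ solves $K\zeta(s)=N$, and $\gamma=(\beta-\beta_c)/\beta_c$.

Janyszek and Mrugała [4] omitted the ground state and found a positive curvature $R$ that diverges as $\xi\to1$. Keeping the ground state removes this divergence [5,6]. Pessoa [7] then computed $R^*=\max_\beta R(\beta,N)$ and its position $\gamma^*$ numerically, obtaining

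$$\begin{aligned}\eta=\tfrac12:&\quad R^*\approx0.32339\,N^{-2/3},&\gamma^*&\approx-0.24473\,N^{-1/3},\\ \eta=2:&\quad R^*\approx0.12323\,N^{-1/2},&\gamma^*&\approx0.062582\,N^{-1/2},\end{aligned}\tag{2}$$

and concluded that the conjecture fails. More recent work on generalized statistics [8,9] takes the thermodynamic limit first and finds a divergence as $(T-T_c)^{-1}$ above the transition in three dimensions. Zaldivar, Idrissov and Quevedo [8] also remark that the first fit in (2) makes $NR^*$ grow as $N^{1/3}$.

That remark matters for the conjecture. Joining $m$ independent copies of any system divides $R$ by $m$. Ruppeiner uses the metric per unit volume, so his curvature is the *intensive* quantity $\Omega R$, where $\Omega$ is the volume, or equivalently $NR$ at fixed density. Three questions thus remain. What law lies behind (2)? Does it hold for a real trap, whose levels are discrete? Is there a Bose gas whose intensive curvature stays bounded as it condenses?

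The next section answers these questions, and the last discusses the consequences for the conjecture. Two ingredients have close precedents. The finite-size scaling of the fugacity, with its two classes of traps, was studied by Tarasov, Kocharovsky and Kocharovsky [10]. The bulk behaviour of the mean-field gas and the contour integral for its partition function are known [11–13]. To our knowledge, the curvature theorems below are new.

## II. Results

Let $\psi$ be the logarithm of the grand partition function. In any coordinates linear in $(\beta,\beta\mu)$, with subscripts denoting derivatives, the metric is $g_{kl}=\psi_{kl}$ and the curvature is [4,5]

$$R=-\frac1{2(\det g)^2}\det\begin{pmatrix}\psi_{11}&\psi_{12}&\psi_{22}\\ \psi_{111}&\psi_{112}&\psi_{122}\\ \psi_{112}&\psi_{122}&\psi_{222}\end{pmatrix}.\tag{3}$$

We count one-particle levels with a measure $\nu=\delta_0+\nu_+$, where $\nu_+$ counts the excited ones. Put $\alpha=-\ln\xi$, $x=\alpha+\beta\epsilon$ and

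$$n(x)=\frac1{e^x-1},\qquad v=-n',\qquad w=n''=v\coth\frac x2,$$

$$V_j=\int(\beta\epsilon)^j\,v\,d\nu,\qquad W_j=\int(\beta\epsilon)^j\,w\,d\nu .$$

A superscript $+$ restricts an integral to $\nu_+$, so that $N=n(\alpha)+N^+$. For the ideal gas, (3) becomes

$$R=\frac{B}{2A^2},\qquad A=V_0V_2-V_1^2,\qquad B=-\det\begin{pmatrix}V_2&V_1&V_0\\ W_3&W_2&W_1\\ W_2&W_1&W_0\end{pmatrix}.\tag{4}$$

**Theorem 1 (sign).** *Suppose that the spectrum has at least three distinct energies and that $\int e^{-\beta\epsilon}d\nu<\infty$ for all $\beta>0$. Let $t[x_1,x_2,x_3]$ be the second divided difference of $t(x)=\tanh(x/2)$. Then*

$$B=-\frac16\iiint t[x_1,x_2,x_3]\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^3w(x_i)\,d\nu(\epsilon_i).\tag{5}$$

*In particular, $R>0$ at every temperature and fugacity.*

*Proof.* Write $u=\beta\epsilon$. Since $v=tw$, the matrix in (4) consists of the inner products of $(t,u,1)$ with $(u^2,u,1)$ in the measure $w\,d\nu$. By Andréief's identity, the integral form of the Cauchy-Binet formula, its determinant is $1/3!$ times the triple integral of the product of the determinants of these two triples at $u_1,u_2,u_3$. The second is a Vandermonde determinant, and the first equals the second times $t[x_1,x_2,x_3]$. This gives (5). The divided difference is negative because $t$ is strictly concave for $x>0$. ∎

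From now on $M(E)=\nu_+((0,E])$, and the spectrum is of one of two kinds:

- **(C)** the continuum model (1), with $M(E)=\kappa E^s/s$;
- **(D)** any discrete spectrum $0=\epsilon_0<\epsilon_1\le\epsilon_2\le\cdots$ obeying Weyl's law, $M(E)\sim\kappa E^s/s$ as $E\to\infty$.

Case (D) includes boxes with Dirichlet, Neumann or periodic boundary conditions, as well as harmonic and other power-law traps.

Let $\beta_N$ be the solution of $N^+(\alpha=0,\beta)=N$. In case (C), $\beta_N=\beta_c$. Define

$$r=\frac{\zeta(s)}{(s+1)\zeta(s+1)},\qquad \sigma^2=\frac{\zeta(s-1)}{\zeta(s)}-sr\quad(s>2),\qquad Z_p(z)=\int\frac{d\nu}{(z+\epsilon)^p}.$$

Log-convexity of $\zeta$ gives $\sigma^2>0$. The peak is described by a scale $\Sigma$ and two functions of $z>0$:

| | $\Sigma$ | $F(z)$ | $G(z)$ |
|---|---|---|---|
| $0<\eta<1$ | $1/\beta_c$ | $\dfrac{Z_3(z)}{Z_2(z)^2}$ | $\dfrac1z-\displaystyle\int\frac{z\,d\nu_+}{\epsilon(\epsilon+z)}$ |
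| $\eta=1$ | $\dfrac{\sqrt{3N\ln N}}{\pi}$ | $\dfrac{z}{(1+z^2)^2}$ | $\dfrac1z-z$ |
| $\eta>1$ | $\sigma\sqrt N$ | $\dfrac{z}{(1+z^2)^2}$ | $\dfrac1z-\dfrac{\zeta(s-1)}{\zeta(s)\,\sigma^2}\,z$ |

In each row $\Sigma=o(N)$, and $G$ decreases strictly from $+\infty$ to $-\infty$. Also, $F$ vanishes at both ends. In the first row this follows from $F\le1/(zZ_2)$ and $z^2Z_2\ge1+M(z)/4$.

**Theorem 2 (scaling law).** *In cases (C) and (D), as $N\to\infty$,*

$$\sup_{\beta>0}\Big|\Sigma\,R(\beta,N)-r\,F\big(G^{-1}(\tau)\big)\Big|\to0,\qquad \tau=\frac{sN}{\Sigma}\,\frac{\beta-\beta_N}{\beta_N}.\tag{6}$$

*In particular, $R^*\sim r\max F/\Sigma$ and $NR^*\to\infty$. Moreover, at fixed $\gamma>0$,*

$$NR\to\frac{r}{1-(1+\gamma)^{-s}}.\tag{7}$$

We draw the consequences before giving the proof. Let $\beta^*$ be a maximizer of $R$. For $\eta\ge1$, $F$ has its unique maximum $3\sqrt3/16$ at $z=1/\sqrt3$. Hence

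$$\eta>1:\quad R^*\sim\frac{3\sqrt3\,r}{16\,\sigma\sqrt N},\qquad\frac{\beta^*-\beta_N}{\beta_N}=\frac{3\sigma^2-\zeta(s-1)/\zeta(s)+o(1)}{\sqrt3\,s\,\sigma\sqrt N},\tag{8}$$

$$\eta=1:\quad R^*\sim\frac{\pi^3}{96\,\zeta(3)\sqrt{N\ln N}},\qquad\frac{\beta^*-\beta_N}{\beta_N}\sim\frac1\pi\sqrt{\frac{\ln N}{N}}.\tag{9}$$

For $\eta<1$ in case (C), set $y=\kappa\Gamma(s)\Gamma(2-s)z^s$. Then

$$F=z\,\frac{1+(1-\eta)y/2}{(1+y)^2},\qquad G=\frac{1-y/\eta}{z}.$$

The maximum of $F$ lies at the positive root of $\eta(1-\eta)y^2+\eta(5+\eta)y=2$. With this root and $\alpha_1=[y\,\zeta(s)/\Gamma(2-s)]^{1/s}$,

$$R^*\sim r\,\alpha_1\frac{1+(1-\eta)y/2}{(1+y)^2}\,N^{-1/s},\qquad\gamma^*=\frac{1-y/\eta+o(1)}{s\,\alpha_1}\,N^{-\eta/s}.\tag{10}$$

At $\eta=1/2$ we have $y=(3\sqrt{17}-11)/2$, and the coefficients in (10) are $0.32339$ and $-0.24473$. At $\eta=2$ the coefficients in (8) are $0.12323$ and $0.062582$. All four fits in (2) are thus proved for the continuum model.

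Real traps differ in two ways. First, for $\eta<1$ the height depends on the low-lying levels. Take the periodic cube, with $\epsilon=|\mathbf k|^2$, $\mathbf k\in\mathbb Z^3$ and $\kappa=2\pi$. Here $F\ge z/(1+\mathcal Lz^2)^2$, where $\mathcal L=\sum_{\mathbf k\ne0}|\mathbf k|^{-4}=16.53\ldots$ [14]. Thus $\max F>0.0798$, while the continuum model gives $\max F<0.0697$. The true peak is more than 14% higher than (2), even as $N\to\infty$.

Second, $\beta_c$ can lie outside the peak. For the isotropic three-dimensional harmonic trap, $\beta_N/\beta_c-1\sim\frac12\zeta(2)\zeta(3)^{-2/3}N^{-1/3}$ [15]. By (8), $\gamma^*$ has the same asymptotics, so its exponent is $-1/3$ and not $-1/2$. At $\beta_c$ we then have $\tau\to-\infty$, and the ratio $\Phi=R/R^*$ of [7] tends to zero there.

The proof of Theorem 2 uses two lemmas. Below, $c$ and $C$ are positive constants that may depend on the spectrum. We use $v\le x^{-2}$, $w\le Cx^{-3}$, $w\le(1+2/x)v$ and $M(E)\le CE^s$. We write $(s)_j=\Gamma(s+j)/\Gamma(s)$, and polylogarithms are evaluated at $\xi$.

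**Lemma 1.**

*(a) For all $\alpha$ and $\beta$, $N^+\le CK\,\mathrm{Li}_s$, $V_0^+\le CK\,\mathrm{Li}_{s-1}$ and $W_0^+\le CK\,\mathrm{Li}_{s-2}$.*

*(b) As $\beta\to0$ at fixed $\alpha>0$,*

$$\frac{\psi^+}K\to\mathrm{Li}_{s+1},\quad\frac{N^+}K\to\mathrm{Li}_s,\quad\frac{V_j^+}K\to(s)_j\,\mathrm{Li}_{s+j-1},\quad\frac{W_j^+}K\to(s)_j\,\mathrm{Li}_{s+j-2}.$$

*The convergence is uniform in $\alpha\ge0$ when the index of the polylogarithm exceeds 1. In case (C) these are equalities for all $\beta$.*

*(c) If $s=2$, then for every $\delta>0$ there is an $E_\delta$ such that*

$$|V_0^+-K\,\mathrm{Li}_1|\le\delta K\,\mathrm{Li}_1+CK\ln(1+\beta E_\delta/\alpha).$$

*Proof.* In the variable $u=\beta\epsilon$, the measure $\nu_+/K$ has distribution function $M(u/\beta)/K$. This is at most $Cu^s$ and tends to $u^s/\Gamma(s+1)$. Since $n$, $v$ and $w$ are decreasing, integration by parts gives (a).

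The same two facts give

$$\frac1K\int f(\beta\epsilon)\,d\nu_+\to\frac1{\Gamma(s)}\int_0^\infty f(u)\,u^{s-1}du,\tag{11}$$

uniformly over locally equicontinuous families with $|f|\le Cu^{-p}e^{-u/2}$ and $p<s$. Indeed, the limit controls compact subsets of $(0,\infty)$, and the bound controls both tails. This proves (b).

For (c), split $V_0^+=\int_0^\infty w(\alpha+u)M(u/\beta)\,du$ at $u=\beta E_\delta$. Above that point Weyl's law has relative error at most $\delta$. Below it, both the integrand and its continuum version are at most $CK/(\alpha+u)$. ∎

**Lemma 2.** *If $\alpha\ge1$ and $N$ is large, then $R\le C/N$. If $\alpha\le1$, then for every $\beta$,*

$$R\le\frac{C}{\alpha V_0}\le C'\alpha.\tag{12}$$

*If $\alpha\to0$ and $\beta\to0$, at any relative rate, then*

$$R=\frac{(r+o(1))\,W_0}{2\,(V_0-V_1^2/V_2)^2}+o(\alpha).\tag{13}$$

*Proof.* Suppose first that $\beta$ is below a small constant $\beta_0$. In case (C) no such restriction is needed. The ranges $1<u\le2$ and $3<u\le4$ each have $\nu$-measure at least $cK$. Therefore $V_0^+\ge cK\xi$ and

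$$A=V_0\min_{u_0}\int(u-u_0)^2\,v\,d\nu\ge cK\xi V_0.\tag{14}$$

Let $\alpha\ge1$. Then $N\le1+CK$, so large $N$ forces $K\ge cN$ and $\beta<\beta_0$. All entries in (4) are $O(K\xi)$, and $V_j-W_j=O(K\xi^2)$. Subtracting the third row from the first gives $B=O(K^3\xi^4)$. By (14), $R\le C/K$.

Let $\alpha\le1$. By Lemma 1(b), $V_1$, $V_2$, $W_2$ and $W_3$ are of order $K$. Also $W_1\le2V_0^++V_1\le CV_0^+$. Expand

$$B=W_0(V_1W_3-V_2W_2)+V_2W_1^2-V_1W_1W_2-V_0W_1W_3+V_0W_2^2 .$$

The last four terms are $O(KV_0^+V_0)$. Lemma 1(a) and (14) then give

$$R=\frac{W_0(V_1W_3-V_2W_2)}{2A^2}+O\!\left(\frac{\mathrm{Li}_{s-1}}{V_0}\right).$$

Now $W_0\le CV_0/\alpha$, $\mathrm{Li}_{s-1}\le1/\alpha$ and $V_0\ge c\alpha^{-2}$, which proves (12). As $\alpha,\beta\to0$, we have $\mathrm{Li}_{s-1}=o(1/\alpha)$, and Lemma 1(b) gives $(V_1W_3-V_2W_2)/V_2^2\to r$. This proves (13).

It remains to prove (12) in case (D) for $\beta\ge\beta_0$. There $V_0$ is of order $\alpha^{-2}$. Let $e_1<e_2$ be the two lowest distinct excited energies. Only triples of distinct energies contribute to (5), and $t''$ is bounded, so $B\le C\alpha^{-3}\beta^6e^{-\beta(e_1+e_2)}$. Keeping the pair $(0,e_1)$ in $A=\frac12\iint(x_1-x_2)^2v(x_1)v(x_2)\,d\nu\,d\nu$ gives $A\ge c\alpha^{-2}\beta^2e^{-\beta e_1}$. Hence $R\le C\alpha\beta^2e^{-\beta(e_2-e_1)}\le C\alpha$. ∎

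*Proof of Theorem 2.* Put $z=\Sigma\,\alpha(\beta,N)$. It suffices to prove (6) along sequences with $N\to\infty$ on which $z$ has a limit in $[0,\infty]$.

*Finite positive limit.* Here $\alpha\to0$ and $n(\alpha)=o(N)$. Lemma 1 gives $K\zeta(s)\sim N$, so $\beta\sim\beta_c\sim\beta_N$ and $V_1^2/V_2\sim srN$.

If $s<2$, dominated convergence gives $\beta^2V_0\to Z_2(z)$ and $\beta^3W_0\to2Z_3(z)$, while $\beta^2N\to0$.

If $s>2$, then $V_0^+\sim N\zeta(s-1)/\zeta(s)$. If $s=2$, then $\beta/\alpha=O(\sqrt{\ln N})$, and Lemma 1(c) gives $V_0^+\sim\frac12K\ln N\sim\Sigma^2$. In both cases $V_0-V_1^2/V_2\sim\Sigma^2(1+z^{-2})$. Lemma 1(a) gives $W_0^+=o(\Sigma^3)$, so $W_0\sim2\Sigma^3z^{-3}$.

For every $s$, (13) now yields $\Sigma R\to rF(z)$.

To relate $z$ to temperature, use $N^+(0,\beta_N)=n(\alpha)+N^+(\alpha,\beta)$ in the form

$$\int_{\beta_N}^{\beta}V_1^+(0,\beta')\,\frac{d\beta'}{\beta'}=n(\alpha)-\int_0^\alpha V_0^+(\alpha',\beta)\,d\alpha'.$$

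Since $V_1^+\sim sN$, the left side is $(1+o(1))\Sigma\tau$. The right side is $\Sigma(G(z)+o(1))$. This follows from dominated convergence for $s<2$ and from Lemma 1(b) for $s>2$. For $s=2$ it follows from Lemma 1(c), because averaging over $\alpha'$ changes each logarithm by $O(1)$. Thus $\tau\to G(z)$, which proves (6) for these sequences.

*Limit $0$ or $\infty$.* At fixed $N$, $z$ decreases with $\beta$. The preceding case therefore forces $\tau\to+\infty$ or $-\infty$, so $F(G^{-1}(\tau))\to0$. We must show that $\Sigma R\to0$. By Theorem 1, upper bounds suffice. Lemma 2 settles the cases $z\to0$ and $\alpha\ge1$.

If $z\to\infty$ and $\alpha\le1$, then again $K\ge cN$, and by (12) we need $\alpha V_0/\Sigma\to\infty$.

- For $s<2$, $V_0\ge v(2\alpha)M(\alpha/\beta)\ge c\alpha^{-2}z^s$, so the ratio is at least $cz^{s-1}$.
- For $s>2$, $V_0\ge cK\ge c\Sigma^2$, so the ratio is at least $cz$.
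- For $s=2$ and $\alpha\le N^{-1/4}$, Lemma 1(c) gives $V_0\ge c\Sigma^2$ as well. For larger $\alpha$, $\alpha V_0\ge cN^{3/4}\gg\Sigma$.

This completes the proof of (6).

At fixed $\gamma>0$, Lemma 1 gives $1/\alpha\sim N[1-(1+\gamma)^{-s}]$, $V_0^+=o(\alpha^{-2})$ and $W_0^+=o(\alpha^{-3})$. Then (13) reads $R\sim r\alpha$, which is (7). ∎

We now add an interaction. Take a spectrum of type (D) and the mean-field Hamiltonian [11]

$$H=\sum_j\frac{\epsilon_j}{\ell}\,\hat n_j+\frac{a\hat N^2}{2\Omega},\qquad\Omega=\ell^s,\quad a>0,\tag{15}$$

where $\hat n_j$ are the occupation numbers and $\hat N$ is their sum. For a three-dimensional box of linear size $L$, $\ell=L^2$ and $\Omega=L^3$. As $\Omega\to\infty$ this gas condenses on the line

$$\mu=a\rho,\qquad\rho=K\zeta(s).$$

The proof below confirms that the limiting pressure is not analytic there. Let $R_\Omega$ be the curvature (3) of the finite system.

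**Theorem 3 (interacting gas).** *Fix any point of the condensation line.*

*(a) If $0<\eta\le1/2$, the point has a neighbourhood $U$ in the $(\beta,\mu)$ plane such that*

$$\limsup_{\Omega\to\infty}\ \sup_U\ \Omega\,|R_\Omega|<\infty .$$

*(b) If $\eta>1/2$, then $\sup_U\Omega R_\Omega\to\infty$ for every neighbourhood $U$ of the point.*

*Proof.* We work on a compact neighbourhood of the point, and constants may depend on it and on $a$. Put $h=\beta\mu$.

*Step 1: an exact expansion.* A Gaussian integration [12] gives, for any $\bar\omega>0$,

$$e^\psi=\sqrt{\frac{\beta\Omega}{2\pi a}}\int_{\mathbb R}e^{S(\bar\omega+i\theta)}d\theta,\qquad S(\omega)=\frac{\beta\Omega}{2a}(\omega+\mu)^2-\sum_j\ln\!\big(1-e^{-\beta(\omega+\epsilon_j/\ell)}\big).$$

Primes denote derivatives in $\omega$. Subscripts denote derivatives in $(\beta,h)$ at fixed $\omega$. After differentiating, we choose $\bar\omega$ to be the minimizer of the convex function $S$ on $(0,\infty)$. Omitted arguments are $\bar\omega$.

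Let $\alpha=\beta\bar\omega$. From here on, $N$, $V_0$, $W_0$ and $v_j=v(\alpha+\beta\epsilon_j/\ell)$ refer to the ideal gas with this $\alpha$. Lemma 1 applies to it with $K$ replaced by $\Omega K$. The condition $S'=0$ reads $\Omega(\bar\omega+\mu)=aN$. Since $n(\alpha)\le N\le n(\alpha)+C\Omega$, it implies $c/\Omega\le\alpha\le C$. Furthermore,

$$\Lambda^2:=S''=\beta\Omega/a+\beta^2V_0,\qquad S'''=-\beta^3W_0 .$$

Expanding the logarithms in powers of $e^{-\beta\omega}$ shows that $|S'''|$ and $|S''''|$ are largest on the contour at $\theta=0$. The weight $\phi(\theta)=e^{S(\bar\omega+i\theta)-S(\bar\omega)}$ satisfies

$$|\phi|=e^{-\beta\Omega\theta^2/2a}\prod_j\big(1+4v_j\sin^2(\beta\theta/2)\big)^{-1/2}.\tag{16}$$

Write $\langle f\rangle=\int f\phi/\int\phi$, with semicolons for joint cumulants. For a string $I$ of one to three indices, put $X_I=S_I(\bar\omega+i\theta)-S_I(\bar\omega)$. Up to $O(1)$ terms from the prefactor,

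$$\begin{aligned}\psi_k&=S_k+\langle X_k\rangle,\\ \psi_{kl}&=S_{kl}+\langle X_{kl}\rangle+\langle X_k;X_l\rangle,\\ \psi_{klm}&=S_{klm}+\langle X_{klm}\rangle+\sum_{\rm cyc}\langle X_{kl};X_m\rangle+\langle X_k;X_l;X_m\rangle.\end{aligned}\tag{17}$$

The useful feature of (17) is that $S_I$ has no singularity at $\omega=0$. For $p\ge1$, the $p$-th $\beta$-derivative of the contribution of level $j$ is $-\beta^{-p}x^pn^{(p-1)}(x)$, with $x=\beta(\omega+\epsilon_j/\ell)$. This function is analytic for $|\mathrm{Im}\,x|<2\pi$ and decays exponentially as $\mathrm{Re}\,x\to\infty$. Hence $S_I$ and its first three $\omega$-derivatives are $O(\Omega)$ for $|\beta\theta|\le\pi$.

For $|\beta\theta|>\pi$, $S_I$ is polynomially bounded in $\Omega$ and $\theta$. By (16), that range contributes an exponentially small amount to each integral. We omit it, since $\int\phi\ge c/\Omega$ in all cases below.

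*Step 2: for $s\le3/2$, all the derivatives in (17) are $O(\Omega)$.* Let $P_d$ be any product of $d$ of the $X_I$, with $1\le d\le3$. Then $P_d/\Omega^d$ equals a bounded multiple of $\theta^d$ plus $O(|\theta|^{d+1})$. Fix a large constant $E_0$.

Suppose first that $\alpha\ell\ge E_0$. Then

$$\Lambda^2\ge\beta^2v(2\alpha)M(\alpha\ell/\beta)\ge c\,\Omega\,\alpha^{s-2},\tag{18}$$

so $q=1/(\alpha\Lambda)\le CE_0^{-s/2}$ is small. In particular, $\beta^2v_j\le\Lambda^2/10$ for every $j$. Concavity gives $\ln(1+py)\ge10p\ln(1+y/10)$ for $0\le p\le1/10$ and $y\ge0$. Applying this in (16) with $p=\beta^2v_j/\Lambda^2$ gives the upper bound in

$$e^{-\Lambda^2\theta^2/2}\le|\phi|\le(1+\Lambda^2\theta^2/30)^{-5},$$

and $1+y\le e^y$ gives the lower one. Since $S'=0$ and $W_0\le CV_0/\alpha$, Taylor's theorem yields

$$\big|\phi-|\phi|\big|\le Cq\,|\Lambda\theta|^3\,|\phi|.$$

For large $E_0$, therefore, $\int\phi$ is of order $1/\Lambda$. Because $|\phi|$ is even and $1/\Lambda\le Cq$,

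$$\langle P_2\rangle=O\big((\Omega/\Lambda)^2\big),\qquad\langle P_d\rangle=O\big(q\,(\Omega/\Lambda)^d\big)\quad(d=1,3).$$

Every term of a third cumulant contains an odd moment. Since $\Lambda^2\ge c\Omega$, each term in (17) is thus $O(\Omega+q\Omega^3/\Lambda^3)$. By (18),

$$\frac{q\,\Omega^3}{\Lambda^3}=\frac{\Omega^3}{\alpha\Lambda^4}\le C\,\Omega\,\alpha^{3-2s}=O(\Omega).$$

Suppose next that $\alpha\ell\le E_0$, a range in which $\phi$ is not approximately Gaussian. Here $v_0\ge c\alpha^{-2}$ and $v_1,\dots,v_{10}\ge c\ell^2$. By (16), $|\phi|\le C\alpha|\theta|^{-1}(1+c\ell^2\theta^2)^{-5}$, and hence

$$\int|P_d\,\phi|\le C\alpha\,(\Omega/\ell)^d .$$

To bound $\int\phi$ from below, undo the Gaussian integration. With expectation and probability taken in the ideal gas,

$$\int\phi=\sqrt{\frac{2\pi a}{\beta\Omega}}\ \mathbb E\,e^{-\beta a(\hat N-N)^2/2\Omega}\ge\frac c{\sqrt\Omega}\,\Pr\big(0\le\hat N-N\le\sqrt\Omega\big).$$

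Write $\hat N-N=\hat n_0-n_0+Y$, where $n_0=n(\alpha)$. The excited part $Y$ is centred and independent of $\hat n_0$. Its variance is at most $\beta^{-2}\ell^2\sum_{j\ge1}\epsilon_j^{-2}\le Cn_0^2$.

Cantelli's inequality gives $\Pr(Y\le n_0)\ge c$. Chebyshev's inequality then gives $\Pr(0\le n_0-Y\le C'n_0)\ge c/2$ for a large constant $C'$. On this event, the geometric variable $\hat n_0$ falls in $[n_0-Y,\,n_0-Y+\sqrt\Omega]$ with probability at least $c\alpha\sqrt\Omega$, because $\alpha(C'n_0+\sqrt\Omega)$ is bounded.

Thus $\int\phi\ge c\alpha$ and $\langle P_d\rangle=O((\Omega/\ell)^d)$. Since $(\Omega/\ell)^3=\Omega^{3-3/s}\le\Omega$, each term in (17) is again $O(\Omega)$.

*Step 3: proof of (a).* Step 2 also shows that $\psi=S(\bar\omega)+O(\ln\Omega)$. The ground state term in $S$ is positive, and it is $O(1)$ at fixed $\omega>0$. Lemma 1(b) therefore gives

$$\frac\psi\Omega\to\psi_\infty=\min_{\omega\ge0}\Big[\frac\beta{2a}(\omega+\mu)^2+K\,\mathrm{Li}_{s+1}(e^{-\beta\omega})\Big].$$

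For $\mu\ge a\rho$ the minimum is at $\omega=0$, and $\psi_\infty$ equals the analytic function

$$\Psi=\frac{h^2}{2a\beta}+K\zeta(s+1).$$

For $\mu<a\rho$ it is strictly smaller than $\Psi$. So $\psi_\infty$ is not analytic at any point of the line.

By Step 2 and the Arzelà-Ascoli theorem, $\psi/\Omega\to\psi_\infty$ in $C^2$. On the line, the limiting Hessian therefore equals that of $\Psi$, whose determinant is $s(s+1)K\zeta(s+1)/(a\beta^3)>0$. It follows that $\det g\ge c\Omega^2$ on a fixed neighbourhood of the point, for all large $\Omega$. The $3\times3$ determinant in (3) is $O(\Omega^3)$, so $|R_\Omega|\le C/\Omega$ there.

*Step 4: proof of (b).* Let $s>3/2$. Keep $\beta$ at its value at the given point and fix a small $\delta>0$. Choose $\mu=aN/\Omega-\alpha/\beta$, with $\alpha=\delta$ if $s\le3$ and $\alpha=\delta\,\Omega^{-1/3}$ if $s>3$. We let $\Omega\to\infty$ first and $\delta\to0$ afterwards, so that $\mu\to a\rho$.

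By Lemma 1(b), $V_0/\Omega$ and $W_0/\Omega$ have finite limits at fixed $\delta$. So does

$$J=\beta^3\Omega^2W_0/\Lambda^6 .$$

As $\delta\to0$ the limit of $J$ diverges. It grows like $\delta^{3-2s}$ for $s<2$, like $\delta^{-1}|\ln\delta|^{-3}$ for $s=2$, like $\mathrm{Li}_{s-2}(e^{-\delta})$ for $2<s\le3$, and like $\delta^{-3}$ for $s>3$.

At fixed $\delta$, (16) lets us restrict the integrals to $|\theta|\le\Omega^{-1/2}\ln\Omega$. Since $S''''=O(\Omega/\alpha)$, in that range

$$\phi=e^{-\Lambda^2\theta^2/2}\big[1+\tfrac16S'''(i\theta)^3+o(\Omega^{-1/2})\big],\qquad X_I=iS_I'\theta-\tfrac12S_I''\theta^2+O(\Omega|\theta|^3).$$

Put $\omega_k=-S_k'/\Lambda^2$. The Gaussian integrals in (17) give

$$\begin{aligned}\psi_{kl}&=S_{kl}+S_k'\,\omega_l+o(\Omega),\\ \psi_{klm}&=S_{klm}+\sum_{\rm cyc}\big(S_{kl}'\,\omega_m+S_k''\,\omega_l\omega_m\big)+S'''\omega_k\omega_l\omega_m+o(\Omega).\end{aligned}\tag{19}$$

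Take $\partial_2=\partial_h$, for which $S_2'=\Omega/a$. Take $\partial_1=\partial_\beta+b\,\partial_h$, with the constant $b$ chosen so that $S_1'=0$ at the point under study. Then $\omega_1=0$. The term with $S'''$ enters only $\psi_{222}$, where it equals $\Omega J/a^3$. All other terms of (19), divided by $\Omega$, stay bounded in the double limit.

It remains to show that the cofactor of $\psi_{222}$ in (3) does not vanish. By (11), the parameter derivatives of $S/\Omega$ and $S'/\Omega$ tend to those of $\Psi$ and of $h/a-\beta\rho$, respectively. In particular, $b\to-(s-1)a\rho$. Define

$$\Pi=s(s+1)K\zeta(s+1),\qquad Q=a\beta s^2\rho^2,\qquad\chi=\lim\frac{\beta\Omega}{a\Lambda^2}.$$

Then $\omega_2\to-\chi/\beta$, and (19) yields

$$\frac{\psi_{11}}\Omega\to\frac{\Pi+Q}{\beta^2},\qquad\frac{\psi_{12}}\Omega\to-\frac{s\rho}\beta,$$

$$\frac{\psi_{111}}\Omega\to-\frac{(s+2)\Pi+3Q}{\beta^3},\qquad\frac{\psi_{112}}\Omega\to\frac{s\rho\,[2+(s-1)\chi]}{\beta^2}.$$

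Consequently,

$$\frac{\psi_{12}\psi_{111}-\psi_{11}\psi_{112}}{\Omega^2}\to\frac{s\rho}{\beta^4}\Big[s\Pi+Q-(s-1)\,\chi\,(\Pi+Q)\Big].\tag{20}$$

For $s\le2$ we have $\chi=0$. For $s>2$ we have $\chi=1/(1+a\beta K\zeta(s-1))$, and $\sigma^2>0$ is equivalent to $\chi(\Pi+Q)<\Pi$. In both cases the bracket in (20) is at least $\Pi+Q>0$.

Minus the $3\times3$ determinant in (3) is therefore at least $(cJ-C)\Omega^3$, while $0<\det g\le C\Omega^2$. These bounds hold for small $\delta$ and then large $\Omega$, with constants independent of $\delta$. Since $J$ can be made arbitrarily large, (b) follows. ∎

## III. Discussion

For the ideal gas, Theorem 2 confirms the decay of $R^*$ found in [7] and determines it for every $\eta>0$. The order is $N^{-1/(\eta+1)}$ for $\eta<1$, $(N\ln N)^{-1/2}$ for $\eta=1$, and $N^{-1/2}$ for $\eta>1$. The amplitude is independent of the trap for $\eta\ge1$ and depends on the discrete levels for $\eta<1$.

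Each of these rates is slower than the factor $1/N$ that comes from system size alone. The intensive curvature therefore diverges at the peak. By (7), it also diverges if one takes $N\to\infty$ first and then approaches the transition from the condensed side. This differs from the value zero obtained by pinning the fugacity [9]. In Ruppeiner's normalization, none of these ideal gases contradicts the conjecture.

Theorem 3 shows that BE condensation nevertheless supplies a counterexample. In a three-dimensional box with any mean-field repulsion $a>0$, the pressure is not analytic on the condensation line, yet $\Omega R_\Omega$ is bounded on a fixed neighbourhood of each of its points. The bound includes the finite-size critical window, so it does not depend on the order of limits. The threshold $\eta=1/2$ is sharp: the same interaction in a two- or three-dimensional harmonic trap leaves the divergence in place.

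These results concern the grand canonical manifold with coordinates $(\beta,\beta\mu)$, as do [4–7]. The mean-field gas has the critical exponents of the spherical model [13]. For that model, with the ordering field as a coordinate, Janke, Johnston and Kenna [16] found that a negative specific heat exponent weakens the divergence of the curvature without removing it. Theorem 3 makes no claim about such a field, or about short-range interactions. It shows that the curvature built from energy and particle number fluctuations can stay bounded at a continuous phase transition.
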